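\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\hD}{{\widehat{D}}}
\newcommand{\hf}{{\widehat{f}}}
\newcommand{\hg}{{\widehat{g}}}
\newcommand{\hH}{{\widehat{H}}}
\newcommand{\hI}{{\widehat{I}}}
\newcommand{\hX}{{\widehat{X}}}
\newcommand{\hmu}{{\widehat{\mu}}}
\newcommand{\hPi}{{\widehat{\Pi}}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\bz}{{\mathbf{z}}}
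\newcommand{\barf}{\overline{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thr}[1]{\left< #1 \right>}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[H\"older statistical stability]{H\"older statistical stability with
respect to Lebesgue measure for Barge-Martin attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_t$ denote the core tent map of slope $t\in(1,2]$, and $\mu_t$ its
absolutely continuous invariant measure. We realize the natural extensions of
the $f_t$ on global attractors of a continuous family of disk homeomorphisms,
smooth off the attractors, in such a way that the measure $\nu_t$ induced by
$\mu_t$ has a basin of full Lebesgue measure. The homeomorphisms, the
attractors and the measures are locally H\"older in $t$ with every exponent
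less than~$1$. Apart from the H\"older estimates, the construction works for
all continuous surjections of the interval at once, and matches physical
measures on the interval with physical measures on the disk.

We also answer Fathi's question on parameters in the Homeomorphic Measures
Theorem. The homeomorphisms can be chosen continuously over any
finite-dimensional metrizable parameter space, but in general they cannot.
\end{abstract}

\maketitle

\section{Introduction}
The construction of Barge and Martin~\cite{BM} realizes the natural extension
of an interval map on a global attractor of a disk homeomorphism, and it can be
carried out continuously in families~\cite{family}. For the core tent maps
\[
 f_t(x)=\min(t(x-1)+3,\ t(1-x)-1),\qquad x\in I=[-1,1],\quad t\in J=(1,2],
\]
it produces topological models of H\'enon-like attractors. Each $f_t$ has a
unique absolutely continuous invariant probability measure (acim) $\mu_t$,
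whose density depends continuously on~$t$~\cite{AP}. One would like the disk
homeomorphisms to be \emph{statistically stable} as well: the measures $\nu_t$
induced on the attractors should vary continuously, and should describe the
orbits of a set of points of positive area.

Boyland, de Carvalho and Hall~\cite[Theorem~1.1]{stat} proved that the $\nu_t$
are weakly continuous, and that their basins have positive measure for a weakly
continuous family of Oxtoby-Ulam measures $\rho_t$. As they point out
in~\cite[Section~6.4]{stat}, such a basin could have zero area. The
Homeomorphic Measures Theorem turns each $\rho_t$ into Lebesgue measure, but
whether this can be done continuously in the parameter is a question of
Fathi~\cite{fathi}, which they record as open. They also mention unpublished
related results of Peck and Prasad, which we have not seen.

\v Cin\v c and Oprocha~\cite{CO} subsequently constructed a statistically
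stable family of pseudo-arc attractors, parameterized by a residual set of
Lebesgue measure preserving interval maps. Their basins are again measured with
induced Oxtoby-Ulam measures, and are shown to have full measure for a
countable dense set of maps. Their annulus family~\cite{CO2} carries measures
which are physical in the inverse limit sense of~\cite{KRS}.

Our main result strengthens both conclusions of~\cite[Theorem~1.1]{stat}.
Positive $\rho_t$-measure becomes full Lebesgue measure, and weak continuity
becomes H\"older continuity in the Wasserstein metric~$d_W$.

\begin{theorem}\label{thm:tent}
There is a continuous family $\{\Phi_t\}_{t\in J}$ of homeomorphisms of~$D^2$,
with global attractors $\Lambda_t$ on which $\Phi_t$ is topologically conjugate
to the natural extension of~$f_t$, such that the following hold. Here $\nu_t$
is the ergodic measure on $\Lambda_t$ induced by~$\mu_t$.
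\begin{enumerate}[(a)]
\item For every $t$, Lebesgue almost every point of $D^2$ is regular
for~$\nu_t$. In particular, $\nu_t$ is the unique physical measure of~$\Phi_t$.
\item Let $0<\alpha<1$. The maps $(t,z)\mapsto\Phi_t(z)$ and
$t\mapsto\Lambda_t$ (in the Hausdorff metric) are $\alpha$-H\"older, and for
each compact $J_0\subset J$ there is a constant $C$ with
\[
 d_W(\nu_t,\nu_{t'})\le C|t-t'|^\alpha\qquad\text{for all }t,t'\in J_0.
\]
\item Each $\Lambda_t$ has Hausdorff dimension~$1$, and $\Phi_t$ restricts to a
$C^\infty$ diffeomorphism of $D^2\setminus\Lambda_t$.
\end{enumerate}
\end{theorem}

For comparison with~(b), the acims themselves are not Lipschitz functions of
the slope~\cite{baladi}. Regularity of embeddings of individual interval maps
of special types is studied in~\cite{mis,holte,bruin}. We claim neither
differentiability on $\Lambda_t$ nor a H\"older estimate for $\Phi_t^{-1}$.

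The qualitative part of the argument does not depend on tent maps. Let $\cC$ be
the space of all continuous surjections $I\to I$, with the uniform metric.

\begin{theorem}\label{thm:all}
There is a continuous family $\{\Phi_f\}_{f\in\cC}$ of homeomorphisms of~$D^2$
with the following properties.
\begin{enumerate}[(a)]
\item $\Phi_f$ has a global attractor $\Lambda_f$, varying Hausdorff
continuously, on which it is topologically conjugate to the natural extension
of~$f$.
\item $\Lambda_f$ has Hausdorff dimension $1$, and $\Phi_f$ restricts to a
$C^\infty$ diffeomorphism of $D^2\setminus\Lambda_f$.
\item Write $\nu_{f,\mu}$ for the measure on $\Lambda_f$ induced by an
$f$-invariant measure~$\mu$. If $f_i\to f$ and $\mu_i$ is $f_i$-invariant, then
$\nu_{f_i,\mu_i}\to\nu_{f,\mu}$ if and only if $\mu_i\to\mu$.
\item The basin of $\nu_{f,\mu}$ has positive (respectively full) Lebesgue
measure in $D^2$ if and only if the basin of $\mu$ has positive (respectively
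full) Lebesgue measure in~$I$. Every physical measure of $\Phi_f$ is of the
form $\nu_{f,\mu}$.
\end{enumerate}
\end{theorem}

Thus every statistically stable family of interval surjections gives a family
of disk homeomorphisms which is statistically stable with respect to Lebesgue
measure. Every $f$ for which Lebesgue measure is invariant and ergodic gives a
basin of full area, and this covers all of the parameters of the statistically
stable family of~\cite{CO}.

These two theorems are proved without the Homeomorphic Measures Theorem. We
instead run the proof of Brown's theorem~\cite{brown} with diffeomorphisms,
chosen so that the limiting process is eventually constant off the attractor.
Fathi's question is answered by a separate argument. For a compact connected
manifold $M$, let $\cO(M)$ be the space of Oxtoby-Ulam measures with the weak
topology, and $\cH(M)$ the group of homeomorphisms which fix $\partial M$
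pointwise, with the uniform topology.

\begin{theorem}\label{thm:fathi}
Let $M$ be a compact connected manifold and $\lambda\in\cO(M)$.
\begin{enumerate}[(a)]
\item Let $T$ be a metrizable space of finite covering dimension, and
$t\mapsto\rho_t$ a continuous map $T\to\cO(M)$. Then there is a continuous map
$t\mapsto\Theta_t$ from $T$ to $\cH(M)$ with $(\Theta_t)_*\rho_t=\lambda$ for
all~$t$.
\item If $\dim M\ge2$, then every nonempty open subset of $\cO(M)$ contains a
compact convex set on which there is no continuous map
$\rho\mapsto\Theta_\rho\in\cH(M)$ with $(\Theta_\rho)_*\rho=\lambda$.
\end{enumerate}
\end{theorem}

In the last section we conjugate our disk homeomorphisms so that they contract
area by a prescribed constant factor near their attractors, and conjugate the
sphere homeomorphisms of~\cite{prime} to a continuous area preserving family.

\section{Preliminaries}
\subsection{Inverse limits}
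We mostly follow the notation of~\cite{stat}. For a continuous surjection $g$
of a compact metric space $X$, let $\hX\subset X^\N$ be the space of
\emph{threads} $\bx=\thr{x_0,x_1,\dots}$ with $g(x_{n+1})=x_n$. The projections
$\pi_n(\bx)=x_n$ are onto. The \emph{natural extension} is the homeomorphism
$\hg(\bx)=\thr{g(x_0),x_0,x_1,\dots}$, which satisfies
$\pi_{n+1}\circ\hg=\pi_n$. Invariant measures are always Borel probability
measures. The condition that $(\pi_n)_*\hmu=\mu$ for all $n$ defines a
bijection $\mu\mapsto\hmu$ from $g$-invariant to $\hg$-invariant measures,
which preserves ergodicity.

A set $\Lambda$ is a \emph{global attractor} of a disk homeomorphism $\Phi$ if
there is a closed disk $B$ with $\Phi(B)\subset\Int B$ and
$\Lambda=\bigcap_{n\ge0}\Phi^n(B)$, which is entered by the forward orbit of
every interior point.

\subsection{Weak convergence and basins}
Convergence of measures means weak convergence. On a compact metric space it is
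induced by the metric
\[
 d_W(\mu,\mu')=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\mu'\,:\,
 \Lip(\psi)\le1\Big\}.
\]
Writing $\|k-k'\|$ for the uniform distance between two maps, we have
$d_W(k_*\mu,k'_*\mu)\le\|k-k'\|$.

A point $x$ is \emph{regular} for a $g$-invariant measure $\mu$ if
$\frac1n\sum_{i<n}\delta_{g^i(x)}\to\mu$. The \emph{basin} of $\mu$ is the set
of all regular points; it contains $x$ if and only if it contains $g(x)$. On
the interval or the disk, $\mu$ is \emph{physical} if its basin has positive
Lebesgue measure.

\begin{theorem}[Kennedy, Raines and Stockman~\cite{KRS}]\label{thm:KRS}
A thread $\bx$ is regular for $\hmu$ under $\hg$ if and only if $x_0$ is
regular for $\mu$ under~$g$.
\end{theorem}

\subsection{Homeomorphic measures}
A Borel probability measure on a compact connected manifold $M$ is
\emph{Oxtoby-Ulam} if it has no atoms, has full support, and vanishes
on~$\partial M$. The following results are used only in
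Sections~\ref{sec:HMT} and~\ref{sec:app}.

\begin{theorem}[Oxtoby and Ulam; Fathi]\label{thm:OU}
Let $\lambda\in\cO(M)$.
\begin{enumerate}[(a)]
\item For each $\rho\in\cO(M)$ there is some $g\in\cH(M)$ with
$g_*\lambda=\rho$.
\item On the set of those $\rho$ which have the same null sets as $\lambda$,
the homeomorphism $g$ can be chosen to depend continuously on~$\rho$.
\item The group $\cS=\{g\in\cH(M):g_*\lambda=\lambda\}$ is locally
contractible.
\end{enumerate}
\end{theorem}

Part~(a) is the Homeomorphic Measures Theorem~\cite{OU}. Parts (b) and~(c) are
Theorems~3.3 and~4.4 of~\cite{fathi}. For (c) with the boundary fixed, see also
the case $C=U=M$ of~\cite[Theorem~1.1]{yag}.

\section{A Barge-Martin construction which is smooth off the attractor}
\label{sec:BM}
In this section we prove parts (a)--(c) of Theorem~\ref{thm:all}. The scheme of
an unwrapping followed by a smash is that of~\cite{BM,family}, and the limiting
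argument is Brown's~\cite{brown}, which was adapted to a non-compact space of
interval maps in~\cite{CO}. What we add is control of the approximating
homeomorphisms.

\subsection{Smashes and unwrappings}
We use elliptic coordinates, in which $(s,\theta)$ denotes the point
$(2\cosh s\cos\theta,\,2\sinh s\sin\theta)$ of the plane, with $s\ge0$. Put
\[
 D=\{s\le12\},\qquad B=\{s\le6\},\qquad V=D\setminus B,\qquad E=\{s=0\}.
\]
The convex set $D$ is a linear image of $D^2$, so it is enough to prove the
theorems in~$D$. The set $E$ is the segment $[-2,2]$ of the real axis, which
contains~$I$. Off $E$ the coordinates are smooth, and the Euclidean metric is
$4(\sinh^2s+\sin^2\theta)(ds^2+d\theta^2)$.

Fix a smooth even probability density $\beta$ supported in $[-1,1]$, and let
$\beta_\eps(s)=\beta(s/\eps)/\eps$. For $0<\eps\le1/4$, let
$v_\eps\colon\R\to\R$ be the continuous function which equals $s$ for
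$s\le2\eps$, equals $4\eps$ at $s=6$, equals $2s-12$ for $s\ge7$, and is affine
on $[2\eps,6]$ and on $[6,7]$. Its slopes lie in $(0,2]$, and are at least $1$
to the right of~$6$. On $[0,12]$ define
\[
 u_\eps=v_\eps*\beta_\eps\qquad\text{and}\qquad u_0(s)=\max(0,2s-12).
\]
Then $u_\eps$ is a diffeomorphism of $[0,12]$, equal to the identity on
$[0,\eps]$ and to $u_0$ on $[8,12]$, and
\begin{equation}\label{eq:u}
 u_0\le u_\eps\le\min(\id,\,u_0+6\eps),\qquad 0<u_\eps'\le2,\qquad
 u_\eps'\ge\tfrac12\text{ on }[6,12].
\end{equation}
For $0\le\eps\le1/4$ let $\Upsilon_\eps(s,\theta)=(u_\eps(s),\theta)$. The
\emph{smash} $\Upsilon_0$ sends $B$ onto $E$, and sends $V$ diffeomorphically
onto $D\setminus E$. For $\eps>0$ the map $\Upsilon_\eps$ is the identity
near~$E$, and so is a $C^\infty$ diffeomorphism of~$D$.

By the isotopy extension theorem there is a $C^\infty$ diffeomorphism $R$
of~$D$, supported in $\Int B$, which sends each $x\in E$ to the point with
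elliptic coordinates $(3+x,0)$. Let
$\phi(x)=\frac2\pi\arcsin(\sin\frac{\pi x}2)$, a piecewise isometric
retraction of $\R$ onto~$I$. Let $\zeta$ be a smooth function supported in
$[1/2,11/2]$ and equal to $1$ on $[1,5]$. For $f\in\cC$ and $0<\delta\le1/4$
put
\[
 \omega_{f,0}(s)=\zeta(s)\arccos\big(\tfrac12f(\phi(s-3))\big),\qquad
 \omega_{f,\delta}=\omega_{f,0}*\beta_\delta.
\]
For $0\le\delta\le1/4$, the twist
$\tau_{f,\delta}(s,\theta)=(s,\theta+\omega_{f,\delta}(s))$ is a homeomorphism
of $D$ supported in $\{1/4\le s\le23/4\}$. Define
\[
 g_{f,\eps,\delta}=\Upsilon_\eps\circ\tau_{f,\delta}\circ R
 \qquad\text{and}\qquad H_f=g_{f,0,0}.
\]
The homeomorphism $\tau_{f,0}\circ R$ plays the role of the \emph{unwrapping}
of~$f$.

\begin{lemma}\label{lem:H}\mbox{}
\begin{enumerate}[(a)]
\item $H_f=f\circ\phi$ on $E$. In particular $H_f|_I=f$ and $H_f(E)=I$.
\item $H_f(B)=E$, and $H_f=\Upsilon_0$ on $V$. In particular $H_f$ is onto.
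\item $g_{f,\eps,\delta}=H_f$ on the set $H_f^{-1}(V)=\{s>9\}\subset V$.
\item $g_{f,\eps,\delta}$ depends continuously on
$(f,\eps,\delta)\in\cC\times[0,1/4]^2$ in the uniform topology. Where
$\eps,\delta>0$, it is a $C^\infty$ diffeomorphism and depends continuously on
$(f,\eps,\delta)$ in the $C^1$ topology.
\end{enumerate}
\end{lemma}

\begin{proof}
The unwrapping sends $x\in E$ to $(3+x,\theta)$, where
$2\cos\theta=f(\phi(x))$, and $\Upsilon_0$ sends this point to
$2\cos\theta\in E$. This gives~(a). Parts (b) and~(c) hold because
$\tau_{f,\delta}\circ R$ is the identity on $V$ and $u_\eps=u_0$ on $[8,12]$.
Part~(d) follows from~\eqref{eq:u} and the standard properties of convolution.
\end{proof}

We write $\hD_f$ and $\hI_f\subset\hD_f$ for the inverse limits of $H_f$
and~$f$. The natural extension $\hH_f$ restricts to $\hf$ on $\hI_f$.

\subsection{Homeomorphisms onto the disk}
Let $\cF\subset\cC$, and let $\eps_n,\delta_n\colon\cF\to(0,1/4]$ be continuous
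functions for $n\ge1$. Suppressing the dependence on $f$, write
\[
 g_n=g_{f,\eps_n(f),\delta_n(f)},\qquad G_n=g_1\circ\dots\circ g_n,\qquad
 G_0=\id.
\]

\begin{definition}
The sequence $(g_n)$ is a \emph{rapid approximation} over $\cF$ if for each
$f\in\cF$ there are numbers $K_n$ and $\gamma_n$, with
$2\le K_0\le K_1\le\cdots$, $\gamma_0\le1$ and $0<\gamma_{n+1}\le\gamma_n/2$,
such that for all $n\ge0$:
\begin{enumerate}
\item[(R1)] $G_n$ and $G_n^{-1}$ are $K_n$-Lipschitz;
\item[(R2)] if $|z-z'|\le4\gamma_n$, then $|H_f^j(z)-H_f^j(z')|\le2^{-n}$ for
$0\le j\le n$;
\item[(R3)] $\|g_{n+1}-H_f\|\le\gamma_nK_n^{-n-2}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exist}
There is a rapid approximation over $\cC$.
\end{lemma}

\begin{proof}
Consider a condition on pairs $(f,x)$, and suppose that $\cC$ is covered by
open sets $U_i$, with constants $c_i>0$, such that the condition holds on each
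$U_i\times(0,c_i]$. If $(\psi_i)$ is a subordinate locally finite partition of
unity, then the condition holds on the graph of the positive continuous
function $\sum c_i\psi_i$.

Since $(f,z)\mapsto H_f^j(z)$ is continuous and $D$ is compact, this
observation inductively provides continuous functions $\gamma_n$ which decrease
as required and satisfy~(R2). Suppose that $g_1,\dots,g_n$ have been chosen.
Let $K_n$ be the maximum of $2$ and the uniform norms of the derivatives of
$G_k^{\pm1}$ for $k\le n$. Then (R1) holds because $D$ is convex, and $K_n$ is
continuous in $f$ by Lemma~\ref{lem:H}(d). The same lemma allows us to apply
the observation to (R3), giving a continuous function
$\eps_{n+1}=\delta_{n+1}$.
\end{proof}

Until the end of Section~\ref{sec:phys}, we fix a subset $\cF\subset\cC$ and an
arbitrary rapid approximation over it. The fat inverse limit
$\hPi=\{(f,\bz):f\in\cF,\ \bz\in\hD_f\}$ is a closed subset of
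$\cF\times D^\N$.

\begin{lemma}\label{lem:brown}
For each $f\in\cF$, the maps $G_n\circ\pi_n$ converge to a homeomorphism
$h_f\colon\hD_f\to D$, with
\begin{equation}\label{eq:h}
 \|h_f-G_n\circ\pi_n\|\le2\gamma_nK_n^{-n-1}\le K_n^{-n}\le2^{-n}.
\end{equation}
The map $(f,\bz)\mapsto(f,h_f(\bz))$ is a homeomorphism $\hPi\to\cF\times D$.
\end{lemma}

\begin{proof}
For $\bz\in\hD_f$, conditions (R1) and (R3) give
\[
 |G_{n+1}(z_{n+1})-G_n(z_n)|=|G_n(g_{n+1}(z_{n+1}))-G_n(H_f(z_{n+1}))|
 \le\gamma_nK_n^{-n-1}.
\]
Summing gives convergence and~\eqref{eq:h}. The convergence is uniform on
$\hPi$, so $h_f(\bz)$ is jointly continuous. Each $h_f$ is onto, being a
uniform limit of surjections defined on a compact space. If
$h_f(\bz)=h_f(\bz')$, then \eqref{eq:h} and (R1) give
$|z_n-z_n'|\le4\gamma_n$. By (R2), $|z_j-z_j'|\le2^{-n}$ whenever $j\le n$, and
hence $\bz=\bz'$.

Finally, suppose that $(f_i,w_i)\to(f,w)$. Any limit point of
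$h_{f_i}^{-1}(w_i)$ in the compact space $D^\N$ lies in $\hD_f$ and is sent to
$w$ by~$h_f$. Therefore $h_{f_i}^{-1}(w_i)\to h_f^{-1}(w)$.
\end{proof}

\begin{definition}
For $f\in\cF$ and an $f$-invariant measure $\mu$, set
\[
 \Phi_f=h_f\circ\hH_f\circ h_f^{-1},\qquad\Lambda_f=h_f(\hI_f),\qquad
 \nu_{f,\mu}=(h_f)_*\hmu.
\]
\end{definition}

By Lemma~\ref{lem:brown}, the homeomorphisms $\Phi_f$ vary continuously, and
$h_f$ conjugates $\hf$ to $\Phi_f|_{\Lambda_f}$.

\subsection{The attractors and their complements}
The next lemma is what connects the inverse limit with Lebesgue measure on the
disk.

\begin{lemma}\label{lem:stable}
If $\bz\in\hD_f$ and $z_n\in V$, then $h_f(\bz)=G_n(z_n)$. Moreover
$\Phi_f^n=G_n$ on~$V$, and $D\setminus\Lambda_f$ is the increasing union of the
open sets $G_n(V)$.
\end{lemma}

\begin{proof}
If $z_n\in V$, then by Lemma~\ref{lem:H}(c) we have $z_{m+1}\in V$ and
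$g_{m+1}(z_{m+1})=z_m$ for all $m\ge n$. So the sequence $G_m(z_m)$ is constant
for $m\ge n$, proving the first statement. If $z_0\in V$, it follows that
$h_f(\bz)=z_0$ and $h_f(\hH_f^n(\bz))=G_n(z_0)$, proving the second.

By Lemma~\ref{lem:H}(a) and~(b), a thread with all of its entries in $B$ has
all of its entries in $I$. Hence $\hD_f\setminus\hI_f$ is the increasing union
of the sets $\pi_n^{-1}(V)$, whose images under $h_f$ are the sets $G_n(V)$.
\end{proof}

\begin{theorem}\label{thm:abc}
The family $\{\Phi_f\}_{f\in\cF}$ has properties (a), (b) and~(c) of
Theorem~\ref{thm:all}.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:stable}, $\Lambda_f=\bigcap_n\Phi_f^n(B)$, and
$\Phi_f=\Upsilon_{\eps_1}$ on~$V$. Since $u_{\eps_1}(s)<s$ on $[6,12)$, we have
$\Phi_f(B)\subset\Int B$, and every interior orbit enters~$B$. Because
$\pi_n(\hI_f)=I$, the set $\Lambda_f$ is within Hausdorff distance
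$K_n^{-n}\le2^{-n}$ of $G_n(I)$, by~\eqref{eq:h}. These arcs vary continuously
with~$f$, and therefore so does $\Lambda_f$.

(b) The arc $G_n(I)$ has length at most $2K_n$, so $\Lambda_f$ can be covered
by at most $3K_n^{n+1}$ disks of radius $2K_n^{-n}$. For any $d>1$ we have
$K_n^{n+1-nd}\to0$, so the Hausdorff dimension is at most~$1$. It is at least
$1$ because $\Lambda_f$ is a nondegenerate continuum. On the open set $G_n(V)$
we have $\Phi_f=G_{n+1}\circ G_n^{-1}$. Thus the restriction of $\Phi_f$ to
$D\setminus\Lambda_f$ is a bijective local $C^\infty$ diffeomorphism.

(c) By~\eqref{eq:h}, $d_W(\nu_{f,\mu},(G_n)_*\mu)\le2^{-n}$, so $\nu_{f,\mu}$
is a uniform limit of continuous functions of $(f,\mu)$. Conversely,
$\mu=(\pi_0\circ h_f^{-1})_*\nu_{f,\mu}$, and $\pi_0\circ h_f^{-1}$ depends
continuously on $f$ by Lemma~\ref{lem:brown}.
\end{proof}

\section{Physical measures}\label{sec:phys}
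We now compare basins in the interval and in the disk. Null sets in this
section are those of Lebesgue measure.

\begin{theorem}\label{thm:d}
The family $\{\Phi_f\}_{f\in\cF}$ has property (d) of Theorem~\ref{thm:all}.
\end{theorem}

\begin{proof}
Let $X\subset I$ be the basin of $\mu$ under $f$, let $Y\subset D$ be its basin
under $H_f$, and let $Z\subset D$ be the basin of $\nu_{f,\mu}$ under $\Phi_f$.
We show that
\[
 X\text{ is null}\iff Y\cap B\text{ is null}\iff Y\cap V\text{ is null}
 \iff Z\text{ is null}.
\]

If $z\in B$ and $\tau_{f,0}(R(z))=(s,\theta)$, then
$H_f^2(z)=f(\phi(2\cos\theta))$. Hence $z\in Y$ if and only if
$\phi(2\cos\theta)\in X$. The map $\theta\mapsto\phi(2\cos\theta)$ sends the
circle onto $I$, and is a local diffeomorphism off a finite set. So a Borel
subset of $I$ is null exactly when its preimage is. The diffeomorphism $R$
preserves null sets in both directions. So does $\tau_{f,0}$, which preserves
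$ds\,d\theta$ by Fubini's theorem. This proves the first equivalence.

The set $V\setminus\partial D$ is the union of the annuli
$\Upsilon_0^{-k}(B\setminus E)$ for $k\ge1$. The map $H_f^k$ sends the $k$th
annulus diffeomorphically onto $B\setminus E$, and $H_f^{-1}(Y)=Y$. This proves
the second equivalence.

By Theorem~\ref{thm:KRS}, $h_f(\bz)\in Z$ if and only if $z_0\in Y$, which
happens if and only if $z_n\in Y$. Lemma~\ref{lem:stable} therefore gives
$Z\cap G_n(V)=G_n(Y\cap V)$. Each $G_n$ is a diffeomorphism, and the sets
$G_n(V)$ cover the complement of $\Lambda_f$, which is null by
Theorem~\ref{thm:abc}. This proves the third equivalence.

The same three steps apply to $I\setminus X$, $D\setminus Y$ and
$D\setminus Z$, giving the statement about full measure. Finally, a physical
measure of $\Phi_f$ has a regular point in $\Int D$. It is therefore supported
on $\Lambda_f$, and so is one of the $\nu_{f,\mu}$.
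\end{proof}

Theorem~\ref{thm:all} follows from Lemma~\ref{lem:exist} and
Theorems~\ref{thm:abc} and~\ref{thm:d}.

\section{H\"older continuity of the measures supported on the attractors}
In this section we choose a particular rapid approximation over a set of maps
with a common Lipschitz constant, and show (Theorem~\ref{thm:holder}) that the
resulting family is H\"older with every exponent less than~$1$. We then
specialize to tent maps.

\subsection{Lipschitz interval maps}
Fix $\ell\ge1$, and let $\cF$ consist of the $\ell$-Lipschitz elements
of~$\cC$. We call a family of maps $k_f\colon D\to D$ \emph{$L$-Lipschitz} if
the fat map $(f,z)\mapsto(f,k_f(z))$ is $L$-Lipschitz for the metric
$\|f-f'\|+|z-z'|$ on $\cF\times D$. These constants multiply under composition.

\begin{lemma}\label{lem:lip}
There is a constant $L\ge2$ such that, for all $\eps,\delta\in[0,1/4]$:
\begin{enumerate}[(a)]
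\item the families $g_{f,\eps,\delta}$ and $(\tau_{f,\delta}\circ R)^{-1}$ are
$L$-Lipschitz;
\item $\|g_{f,\eps,\delta}-H_f\|\le L(\eps+\delta)$;
\item if $\eps>0$, then $\Upsilon_0\circ\Upsilon_\eps^{-1}$ is $4$-Lipschitz,
and
\[
 \|H_f\circ g_{f,\eps,\delta}^{-1}-\Upsilon_0\circ\Upsilon_\eps^{-1}\|
 \le L\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\colon[0,12]\to[0,12]$ is $k$-Lipschitz, with $k\ge1$ and
$a\le\id$. The factor $\sinh^2s+\sin^2\theta$ increases with $s$, so the map
$(s,\theta)\mapsto(a(s),\theta)$ multiplies the lengths of paths in
$D\setminus E$ by at most~$k$. Pairs of points of $D$ which are joined by a
segment meeting $E$ at most once are dense, so this map is $k$-Lipschitz.
By~\eqref{eq:u}, it follows that $\Upsilon_\eps$ is $2$-Lipschitz and that
$\Upsilon_0\circ\Upsilon_\eps^{-1}$ is $4$-Lipschitz. Also
$\|\Upsilon_\eps-\Upsilon_0\|=O(\eps)$.

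Since $\arccos$ is Lipschitz on $[-1/2,1/2]$, the function
$\omega_{f,\delta}(s)$ is Lipschitz in $(f,s)$, uniformly in $\delta$, and
differs from $\omega_{f,0}(s)$ by $O(\delta)$. It vanishes for $s\le1/4$, and
the coordinates are bi-Lipschitz on $\{1/8\le s\le12\}$. Hence the families
$\tau_{f,\delta}^{\pm1}$ are uniformly Lipschitz, and
$\|\tau_{f,\delta}-\tau_{f,0}\|=O(\delta)$. All of the statements follow, using
for~(c) that
\[
 H_f\circ g_{f,\eps,\delta}^{-1}
 =\Upsilon_0\circ\tau_{f,0}\circ\tau_{f,\delta}^{-1}\circ\Upsilon_\eps^{-1}.
 \qedhere
\]
\end{proof}

Starting from $\eps_0=1$, define constants, independent of $f$, by
\[
 K_n=L^{n+1}\prod_{k=1}^n\Lip(\Upsilon_{\eps_k}^{-1}),\qquad
 \gamma_n=\tfrac14(2L)^{-n},\qquad
 \eps_{n+1}=\frac{\min(\eps_n,\ \gamma_nK_n^{-n-2})}{2L},
\]
and put $\delta_n=\eps_{n+1}$. Each factor in the product is at least~$1$. By
Lemma~\ref{lem:lip}, the families $G_n$, $G_{n+1}$ and $G_n^{-1}$ are
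$K_n$-Lipschitz, $H_f$ is $L$-Lipschitz, and $\|g_{n+1}-H_f\|\le2L\eps_{n+1}$.
Thus $(g_n)$ is a rapid approximation over~$\cF$.

\begin{theorem}\label{thm:holder}
For this rapid approximation, the maps
\[
 (f,z)\mapsto\Phi_f(z),\qquad f\mapsto\Lambda_f,\qquad
 (f,\mu)\mapsto\nu_{f,\mu}
\]
are $\alpha$-H\"older for every $\alpha\in(0,1)$. Here compact sets carry the
Hausdorff metric, measures the metric $d_W$, and pairs the sum metric.
\end{theorem}

\begin{proof}
We claim that for every $n\ge0$, each of the three maps is uniformly within
$9L^2K_n\eps_{n+2}$ of a $4K_n^2$-Lipschitz map.

The map $G_{n+1}^{-1}\circ h_f$ is the limit of
$g_{n+2}\circ\dots\circ g_m\circ\pi_m$ as $m\to\infty$. Telescoping as in
Lemma~\ref{lem:brown}, and then composing with $G_{n+1}$, we obtain
\begin{align}
 \|G_{n+1}^{-1}\circ h_f-\pi_{n+1}\|
 &\le\sum_{m\ge n+1}L^{m-n-1}\cdot2L\eps_{m+1}\le4L\eps_{n+2},
 \label{eq:one}\\
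 \|h_f-G_{n+1}\circ\pi_{n+1}\|&\le4LK_n\eps_{n+2}.\label{eq:two}
\end{align}
By~\eqref{eq:two}, the claim holds for the second and third maps, using the
$K_n$-Lipschitz approximations $f\mapsto G_{n+1}(I)$ and
$(f,\mu)\mapsto(G_{n+1})_*\mu$.

For the first map, let $w=h_f(\bz)$. By~\eqref{eq:one}, $z_{n+1}$ is within
$4L\eps_{n+2}$ of $g_{n+1}^{-1}(G_n^{-1}(w))$. Apply $H_f$, and use
Lemma~\ref{lem:lip}(c) with $\delta_{n+1}=\eps_{n+2}$, to get
\[
 |z_n-\Upsilon_0\circ\Upsilon_{\eps_{n+1}}^{-1}\circ G_n^{-1}(w)|
 \le5L^2\eps_{n+2}.
\]
By~\eqref{eq:two}, the point $\Phi_f(w)=h_f(\hH_f(\bz))$ is within
$4LK_n\eps_{n+2}$ of $G_{n+1}(z_n)$. Hence $\Phi_f$ is within
$9L^2K_n\eps_{n+2}$ of
\[
 G_{n+1}\circ(\Upsilon_0\circ\Upsilon_{\eps_{n+1}}^{-1})\circ G_n^{-1},
\]
which is a $4K_n^2$-Lipschitz family. This proves the claim.

Now take two points in the domain of one of the three maps, at distance
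$r\in(\eps_{n+2},\eps_{n+1}]$. Since $K_n^{n+2}\le1/\eps_{n+1}\le1/r$, the
claim shows that their images are at distance at most
\[
 22L^2K_n^2\,r\le22L^2\,r^{1-2/(n+2)}.
\]
As $r\to0$ we have $n\to\infty$, so this is at most $22L^2r^\alpha$ for all
sufficiently small~$r$. The result follows because the target spaces are
bounded.
\end{proof}

\subsection{The acims of tent maps}
Extend functions on $I$ by zero to~$\R$, and write $\Var\varphi$ for the
essential variation of $\varphi$ over $\R$, so that
$\|\varphi\|_1\le\Var\varphi$. The transfer operator of~$f_t$,
\begin{equation}\label{eq:L}
 \cL_t\varphi(x)=\frac1t\Big(\varphi\big(1+\tfrac{x-3}t\big)
 +\varphi\big(1-\tfrac{x+1}t\big)\Big)\qquad(x\in I),
\end{equation}
preserves integrals and does not increase $L^1$ norms. Let
$S_{t,N}=\frac1N\sum_{k<N}\cL_t^k$. By theorems of Lasota and Yorke~\cite{LY}
and Li and Yorke~\cite{LiY}, the acim $\mu_t$ is unique and ergodic, its
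density $\varphi_t$ has bounded variation, and
\begin{equation}\label{eq:mean}
 S_{t,N}\varphi\to\Big(\int\varphi\Big)\varphi_t\quad\text{in }L^1
 \qquad\text{for every }\varphi\in L^1(I).
\end{equation}

\begin{lemma}\label{lem:full}
For each $t\in J$, the basin $X$ of $\mu_t$ has full Lebesgue measure in~$I$.
\end{lemma}

\begin{proof}
We have $\mu_t(X)=1$ by ergodicity. Since $f_t^{-1}(X)=X$, the Lebesgue measure
of $X$ equals $\int_XS_{t,N}1_I$ for all $N$, and this converges to
$2\mu_t(X)=2$.
\end{proof}

The next estimate, and the method behind it, are due to Keller~\cite{keller}.
We include a proof because we need locally uniform constants on all of~$J$,
including parameters which are renormalizable or have a periodic turning point.

\begin{lemma}\label{lem:keller}
Each $t_0\in J$ has a neighborhood in $J$ on which, for some constant~$C'$,
\[
 \|\varphi_t-\varphi_{t'}\|_1\le C'|t-t'|\,\big(1+\big|\log|t-t'|\big|\big).
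\]
\end{lemma}

\begin{proof}
Extend $f_t$ to $\R$ by its defining formula, and let $c=1-2/t$ be its turning
point. We first show that if $f_t^q(c)=c$ with $q\ge1$, then $t^q>2$. The map
$f_t$ is affinely conjugate to $T_t(x)=1-t|x|$, and $q\ge2$, so this is clear
when $t>\sqrt2$. If $t\le\sqrt2$ and $|y|\le1$, then $T_t((1-t)y)>0$ and
$T_t^2((1-t)y)=(1-t)T_{t^2}(y)$. Since $T_{t^2}$ preserves $[-1,1]$, it follows
that $q$ is even and $T_{t^2}^{q/2}(0)=0$. The statement follows by induction
on the number of times that $t$ must be squared to exceed~$\sqrt2$.

Let $p\ge2$ be least with $t_0^p>2$. By the previous paragraph and continuity,
$\min_{0<q<p}|f_t^q(c)-c|$ is bounded away from zero for $t$ near~$t_0$. Cut
$\R$ into open intervals at the points of $\bigcup_{0\le i<p}f_t^{-i}(c)$. If
$x,x'$ are the endpoints of a bounded one of these intervals, with
$f_t^i(x)=c=f_t^j(x')$ and $i\le j<p$, then $i<j$, because $f_t^j$ is injective
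on the closure of the interval. So
$|f_t^{j-i}(c)-c|=|f_t^j(x)-f_t^j(x')|\le2^p|x-x'|$. The lengths of the
intervals therefore have a lower bound $l>0$ for $t$ near~$t_0$.

On each such interval $U$ the map $f_t^p$ is affine with slope $\pm t^p$, and
$\Var(\varphi1_U)\le2\Var_U\varphi+2\inf_U|\varphi|$. Summing over $U$ gives
\[
 \Var\cL_t^p\varphi\le2t^{-p}\Var\varphi+2l^{-1}\|\varphi\|_1.
\]
In the same way $\Var\cL_t\varphi\le2\Var\varphi$. By iteration, there are
constants $C$ and $\sigma<1$ such that, for all $t$ near $t_0$ and all $n\ge0$,
\begin{equation}\label{eq:LY}
 \Var\cL_t^n\varphi\le C\sigma^n\Var\varphi+C\|\varphi\|_1.
\end{equation}
In particular $\Var\varphi_t\le C$. Changing $t$ to $t'$ moves the arguments of
$\varphi$ in~\eqref{eq:L} by at most $4|t-t'|$, and
$\int_\R\Var_{[y-r,y+r]}\varphi\,dy\le2r\Var\varphi$. So, increasing $C$ if
necessary,
\begin{equation}\label{eq:pert}
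 \|(\cL_t-\cL_{t'})\varphi\|_1\le C|t-t'|\Var\varphi.
\end{equation}

Choose $n$ with $2C^2\sigma^n\le1/4$. The set of $\varphi\in L^1(I)$ with
$\int\varphi=0$ and $\Var\varphi\le1$ is compact in $L^1$. So
by~\eqref{eq:mean} there is an $N$ with $\|S_{t_0,N}\varphi\|_1\le1/(8C)$ on
this set. By \eqref{eq:LY} and~\eqref{eq:pert}, we then have
$\|S_{t,N}\varphi\|_1\le1/(4C)$ on it for all $t$ near~$t_0$. It follows
from~\eqref{eq:LY} that $\cM_t=\cL_t^nS_{t,N}$ satisfies
$\Var\cM_t\varphi\le\frac12\Var\varphi$ whenever $\int\varphi=0$.

For $t\ne t'$ near $t_0$, put $\psi=\varphi_t-\varphi_{t'}$. Then $\int\psi=0$,
$\Var\psi\le2C$, and
\[
 \|\psi-\cL_t\psi\|_1=\|(\cL_t-\cL_{t'})\varphi_{t'}\|_1\le C^2|t-t'|.
\]
Since $\cM_t^j$ is a convex combination of powers $\cL_t^k$ with $k\le j(n+N)$,
\[
 \|\psi\|_1\le\|\psi-\cM_t^j\psi\|_1+\Var\cM_t^j\psi
 \le j(n+N)C^2|t-t'|+2^{1-j}C.
\]
Taking $j=\lceil\log_2(1/|t-t'|)\rceil$ completes the proof.
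\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tent}]
Use the rapid approximation of Theorem~\ref{thm:holder} with $\ell=2$, and set
$\Phi_t=\Phi_{f_t}$, $\Lambda_t=\Lambda_{f_t}$ and $\nu_t=\nu_{f_t,\mu_t}$.
Theorem~\ref{thm:abc} gives the opening statement and~(c).
Theorem~\ref{thm:d} and Lemma~\ref{lem:full} give~(a). We have
$\|f_t-f_{t'}\|\le2|t-t'|$ and
$d_W(\mu_t,\mu_{t'})\le\|\varphi_t-\varphi_{t'}\|_1$. By
Lemma~\ref{lem:keller}, the map $t\mapsto(f_t,\mu_t)$ is therefore
$\sqrt\alpha$-H\"older on compact subsets of~$J$, and (b) follows from
Theorem~\ref{thm:holder}.
\end{proof}

\section{The Homeomorphic Measures Theorem with parameters}\label{sec:HMT}
In this section, which is independent of the previous three, we prove
Theorem~\ref{thm:fathi}. We abbreviate $\cO(M)$ and $\cH(M)$ to $\cO$
and~$\cH$.

\subsection{Finite-dimensional parameter spaces}
We obtain local triviality from a selection theorem and the local
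contractibility of a group of homeomorphisms, a method which goes back to Dyer
and Hamstrom~\cite{DH}.

A map $\Gamma$ from $X$ to the subsets of $Y$ is \emph{lower semicontinuous} if
$\{x:\Gamma(x)\cap U\ne\emptyset\}$ is open for every open $U\subset Y$. A
collection of subsets of $Y$ is \emph{equi-$LC^n$} if, for each point $y$ of
its union and each neighborhood $U$ of $y$, there is a neighborhood $U'$ of $y$
with the following property: for every set $S$ in the collection, every map of
a sphere of dimension at most $n$ into $S\cap U'$ is null-homotopic in
$S\cap U$.

\begin{theorem}[Michael {\cite[Theorem~1.2]{michael}}]\label{thm:michael}
Let $X$ be metrizable with covering dimension at most $n+1$, and let $Y$ be
completely metrizable. Let $\Gamma$ be a lower semicontinuous map from $X$ to
an equi-$LC^n$ collection of nonempty closed subsets of~$Y$. Then each point of
$X$ has a neighborhood on which there is a continuous map $\xi$ with
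$\xi(x)\in\Gamma(x)$.
\end{theorem}

\begin{lemma}\label{lem:open}
The map $\cH\to\cO$ given by $g\mapsto g_*\lambda$ is open.
\end{lemma}

\begin{proof}
In the compact metrizable space of probability measures on $M$, each of the
following conditions is open: giving positive mass to a specified open set;
giving mass less than $1/n$ to $\partial M$; and having no atom of mass $1/n$
or more. So $\cO$ is a $G_\delta$ subset, and hence is Polish. The Polish group
$\cH$ acts on it continuously, and transitively by Theorem~\ref{thm:OU}(a).
Effros' theorem~\cite{effros} states that the orbit maps of a continuous
transitive action of a Polish group on a Polish space are open.
\end{proof}

\begin{lemma}\label{lem:equi}
The left cosets in $\cH$ of the stabilizer $\cS$ of $\lambda$ form an
equi-$LC^n$ collection for every~$n$.
\end{lemma}

\begin{proof}
Let $U$ be a neighborhood of $g_0\in\cH$. Using Theorem~\ref{thm:OU}(c), choose
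neighborhoods $W_3\subset W_2\subset W_1$ of the identity such that
$g_0W_1W_1\subset U$, the set $\cS\cap W_2$ is contractible in $\cS\cap W_1$,
and $W_3^{-1}W_3\subset W_2$. Put $U'=g_0W_3$. If a coset $S$ contains a point
$g\in U'$, then $S\cap U'\subset g(\cS\cap W_2)$. This set is contractible in
$g(\cS\cap W_1)\subset S\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fathi}(a)]
The space $X=T\times[0,1]$ is metrizable and finite-dimensional. Since $\cO$ is
convex, each of the sets
\[
 \Gamma(t,r)=\{g\in\cH: g_*\lambda=(1-r)\lambda+r\rho_t\}
\]
is a left coset of the closed subgroup~$\cS$. The map $\Gamma$ is lower
semicontinuous by Lemma~\ref{lem:open}. By Lemma~\ref{lem:equi} and
Theorem~\ref{thm:michael}, it has a continuous selection $\xi$ near each point
of~$X$.

The maps $(x,k)\mapsto(x,\xi(x)k)$, for $k\in\cS$, show that the graph of
$\Gamma$ is a locally trivial bundle over~$X$. Such a bundle over a paracompact
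Hausdorff base has the homotopy lifting property for all
spaces~\cite[Section~2.7]{spanier}. The constant selection $\id$ over
$T\times\{0\}$ therefore extends to a continuous selection $\xi$ over all
of~$X$. Take $\Theta_t=\xi(t,1)^{-1}$.
\end{proof}

\subsection{Failure for general parameter spaces}
A continuous choice of homeomorphisms would assign to each measure a compact
null set which moves continuously with it. We use a fixed point theorem to find
a measure which gives positive mass to its own null set.

Let $d=\dim M\ge2$. Among an uncountable family of concentric closed cubes in a
chart of the interior of $M$, choose a cube $Q$ with $\lambda(\partial Q)=0$.
By Theorem~\ref{thm:OU}(a) we may identify $Q$ with $[0,1]^d$ in such a way
that $\lambda|_Q$ is a multiple of Lebesgue measure.

\begin{definition}
Let $\cN$ be the set of probability measures $\kappa$ on $Q$ such that
$\kappa(U\cap Q)\le2r$ for every $r>0$ and every open cube $U\subset\R^d$ of
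side $r$ with edges parallel to the axes.
\end{definition}

The set $\cN$ is nonempty and convex, and its elements have no atoms. It is
compact, because the measure of an open set is a lower semicontinuous function
of the measure.

Cover $M$ by finitely many open metric balls $U_j$ with
$\lambda(U_j)<\lambda(Q)/4$ and $\lambda(\Bd U_j)=0$, and let
$Z=\bigcup_j\Bd U_j$. Then $Z$ is compact and nonempty, $\lambda(Z)=0$, and
every connected set which is disjoint from $Z$ lies in some~$U_j$.

\begin{lemma}\label{lem:charge}
If $g\in\cH$ and $g_*\lambda\ge\lambda/2$, then there is some $\kappa\in\cN$
with $\kappa(g(Z))=1$.
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be the projections of $g(Z)\cap Q$ to the first two
coordinate axes. Suppose that both have Lebesgue measure less than $1/2$, and
consider
\[
 W=\{x\in Q: x_1\notin P_1\}\cup\{x\in Q: x_2\notin P_2\}.
\]
This set is disjoint from $g(Z)$, and $\lambda(W)>\frac34\lambda(Q)$. It is
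connected, because every slice $\{x_1=\text{const}\}$ of $Q$ meets every slice
$\{x_2=\text{const}\}$. So $g^{-1}(W)$ lies in some $U_j$, and
\[
 \tfrac38\lambda(Q)<\tfrac12\lambda(W)\le\lambda(g^{-1}(W))<\tfrac14\lambda(Q),
\]
a contradiction.

Hence one of the $P_i$ has measure at least $1/2$. Probability measures lift
through continuous surjections of compact metric spaces, so normalized Lebesgue
measure on $P_i$ is the projection of a probability measure $\kappa$ on
$g(Z)\cap Q$. The $i$th marginal of $\kappa$ has density at most~$2$, and
therefore $\kappa\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fathi}(b)]
By Theorem~\ref{thm:OU}(a), changing $\lambda$ amounts to composing all of the
$\Theta_\rho$ with a fixed homeomorphism. So we may assume that $\lambda$ lies
in the given open set. For sufficiently small $a\in(0,1/2]$, the measures
\[
 \rho_\kappa=(1-a)\lambda+a\kappa\qquad(\kappa\in\cN)
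\]
form a compact convex subset of that open set.

Suppose that $\Theta_\rho$ can be chosen continuously on this subset. Put
$g_\kappa=\Theta_{\rho_\kappa}^{-1}$, so that
$(g_\kappa)_*\lambda=\rho_\kappa\ge\lambda/2$. The sets
\[
 \Gamma(\kappa)=\{\kappa'\in\cN:\kappa'(g_\kappa(Z))=1\}
\]
are convex, and are nonempty by Lemma~\ref{lem:charge}. The graph of $\Gamma$
is closed, being the zero set of the continuous function
$(\kappa,\kappa')\mapsto\int\dist(x,g_\kappa(Z))\,d\kappa'(x)$.

The Kakutani-Fan-Glicksberg theorem~\cite{glick} states that a map with closed
graph from a nonempty compact convex subset of a Hausdorff locally convex space
to its nonempty convex subsets has a fixed point. So there is a $\kappa$ with
$\kappa\in\Gamma(\kappa)$. But then
\[
 0=\lambda(Z)=\rho_\kappa(g_\kappa(Z))\ge a\,\kappa(g_\kappa(Z))=a,
\]
a contradiction.
\end{proof}

\section{Applications to area contracting and area preserving families}
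\label{sec:app}
In this section $\lambda$ denotes normalized area on the disk or the sphere.

\subsection{Disk homeomorphisms}
Theorem~\ref{thm:fathi}(a) applies with $T=J$ to the background measures
$\rho_t$ of~\cite[Theorem~1.1]{stat}. So the family constructed there can
itself be conjugated, continuously in $t$, to a family which is statistically
stable with respect to Lebesgue measure. This answers the question in the form
in which it is asked in~\cite[Section~6.4]{stat}.

H\'enon maps have constant Jacobian. By weighting fundamental annuli, a variant
of the construction of $\rho_t$ in~\cite{stat}, we can give our homeomorphisms
the same property near their attractors.

\begin{corollary}
Let $\{\Phi_f\}$ be the family constructed for Theorem~\ref{thm:all}. There are
disk homeomorphisms $\Theta_{f,b}$, depending continuously on
$(f,b)\in\cC\times(0,1)$ and preserving Lebesgue null sets in both directions,
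such that $\Omega_{f,b}=\Theta_{f,b}\circ\Phi_f\circ\Theta_{f,b}^{-1}$
satisfies
\[
 \lambda(\Omega_{f,b}(X))=b\,\lambda(X)
\]
for every Borel subset $X$ of the trapping disk $\Theta_{f,b}(B)$.
\end{corollary}

\begin{proof}
Let $A=\{6<s\le9\}$. Since $\Phi_f=\Upsilon_{\eps_1}$ on $V$, we have
$\Phi_f(V\setminus A)=V$. By Lemma~\ref{lem:stable}, $B\setminus\Lambda_f$ is
therefore the disjoint union of the annuli $\Phi_f^n(A)$ for $n\ge1$. Let
$\rho_{f,b}$ be the probability measure proportional to
\[
 \lambda|_V+\sum_{n\ge1}b^n\,(\Phi_f^n)_*(\lambda|_A).
\]
It depends continuously on $(f,b)$, and
$\rho_{f,b}(\Phi_f(X))=b\,\rho_{f,b}(X)$ for Borel sets $X\subset B$. It has
the same null sets as $\lambda$, because $\Phi_f^n=G_n$ on $A$ and
$\lambda(\Lambda_f)=0$. Theorem~\ref{thm:OU}(b) provides continuously varying
homeomorphisms with $(\Theta_{f,b})_*\rho_{f,b}=\lambda$, and these have the
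stated properties.
\end{proof}

This conjugacy retains properties (a), (c) and~(d) of Theorem~\ref{thm:all},
although it need not retain~(b).

\subsection{Sphere homeomorphisms}
Boyland, de Carvalho and Hall~\cite[Theorems~5.19 and~5.32]{prime} constructed
a continuous family $\{\chi_t\}_{t\in(\sqrt2,2]}$ of transitive homeomorphisms
of $S^2$ with dense periodic points. Each $\chi_t$ is a factor of $\hf_t$ with
topological entropy $\log t$, and the image $\eta_t$ of $\hmu_t$ is an ergodic
Oxtoby-Ulam measure of maximal entropy. They showed in~\cite[Section~7]{stat}
that the $\eta_t$ are weakly continuous. We can now make these measures
independent of~$t$.

\begin{corollary}
The family $\{\chi_t\}$ is conjugate, by a continuous family of homeomorphisms,
to a continuous family of area preserving homeomorphisms of~$S^2$. For each
member of this family, area is an ergodic measure of maximal entropy $\log t$.
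\end{corollary}

\begin{proof}
By Theorem~\ref{thm:fathi}(a) there is a continuous family $\Theta_t$ with
$(\Theta_t)_*\eta_t=\lambda$. Take $\Theta_t\circ\chi_t\circ\Theta_t^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~F. Alves and A.~Pumari\~no, \emph{Entropy formula and
continuity of entropy for piecewise expanding maps}, arXiv:1806.01095.

\bibitem{baladi} V.~Baladi, \emph{On the susceptibility function of piecewise
expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.

\bibitem{BM} M.~Barge and J.~Martin, \emph{The construction of global
attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

\bibitem{family} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Inverse limits
as attractors in parameterized families}, Bull. Lond. Math. Soc. \textbf{45}
(2013), 1075--1085.

\bibitem{stat} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Statistical
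stability for Barge-Martin attractors derived from tent maps}, Discrete Contin.
Dyn. Syst. \textbf{40} (2020), 2903--2915; arXiv:1812.00453.

\bibitem{prime} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Natural
extensions of unimodal maps: virtual sphere homeomorphisms and prime ends of
basin boundaries}, Geom. Topol. \textbf{25} (2021), 111--228.

\bibitem{brown} M.~Brown, \emph{Some applications of an approximation theorem
for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{bruin} H.~Bruin, \emph{Planar embeddings of inverse limit spaces of
unimodal maps}, Topology Appl. \textbf{96} (1999), 191--208.

\bibitem{CO} J.~\v Cin\v c and P.~Oprocha, \emph{Parametrized family of
pseudo-arc attractors: physical measures and prime end rotations},
arXiv:2107.10347.

\bibitem{CO2} J.~\v Cin\v c and P.~Oprocha, \emph{Parameterized family of
annular homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

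\bibitem{DH} E.~Dyer and M.-E. Hamstrom, \emph{Completely regular mappings},
Fund. Math. \textbf{45} (1958), 103--118.

\bibitem{effros} E.~G. Effros, \emph{Transformation groups and $C^*$-algebras},
Ann. of Math. \textbf{81} (1965), 38--55.

\bibitem{fathi} A.~Fathi, \emph{Structure of the group of homeomorphisms
preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{13} (1980), 45--93.

\bibitem{glick} I.~L. Glicksberg, \emph{A further generalization of the
Kakutani fixed point theorem, with application to Nash equilibrium points},
Proc. Amer. Math. Soc. \textbf{3} (1952), 170--174.

\bibitem{holte} S.~Holte, \emph{Embedding inverse limits of nearly Markov
interval maps as attracting sets of planar diffeomorphisms}, Colloq. Math.
\textbf{68} (1995), 291--296.

\bibitem{keller} G.~Keller, \emph{Stochastic stability in some chaotic
dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

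\bibitem{KRS} J.~Kennedy, B.~Raines, and D.~Stockman, \emph{Basins of measures
on inverse limit spaces for the induced homeomorphism}, Ergodic Theory Dynam.
Systems \textbf{30} (2010), 1119--1130.

\bibitem{LY} A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant
measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc.
\textbf{186} (1973), 481--488.

\bibitem{LiY} T.-Y. Li and J.~A. Yorke, \emph{Ergodic transformations from an
interval into itself}, Trans. Amer. Math. Soc. \textbf{235} (1978), 183--192.

\bibitem{michael} E.~Michael, \emph{Continuous selections. II}, Ann. of Math.
\textbf{64} (1956), 562--580.

\bibitem{mis} M.~Misiurewicz, \emph{Embedding inverse limits of interval maps
as attractors}, Fund. Math. \textbf{125} (1985), 23--40.

\bibitem{OU} J.~C. Oxtoby and S.~M. Ulam, \emph{Measure-preserving
homeomorphisms and metrical transitivity}, Ann. of Math. \textbf{42} (1941),
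874--920.

\bibitem{spanier} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{yag} T.~Yagasaki, \emph{Weak extension theorem for measure-preserving
homeomorphisms of noncompact manifolds}, J. Math. Soc. Japan \textbf{61}
(2009), 687--721.

\end{thebibliography}

\end{document}
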